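\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{A short proof of the norm independence of Lyapunov exponents\\ for compact cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dee}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\newtheorem*{theorem*}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

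\begin{abstract}
Blumenthal and Punshon-Smith proved that a cocycle of compact operators has the same
Lyapunov exponents on a Banach space as on a densely embedded one, and that the two
Oseledets filtrations correspond. We give a short proof of their theorem in full, over
a base that need not be invertible or ergodic. The proof rests on one observation: a
trajectory along which the ratio of the strong norm to the weak norm tends to infinity
decays faster than every exponential. This follows from compactness and Birkhoff's
ergodic theorem. No volumes, Oseledets splittings or measurable selections are used.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $v(t)$ solve a dissipative linear equation
\[
\frac{\dee}{\dee t} v(t) = L(t) v(t)
\]
whose coefficients are driven by a stationary process. Under mild hypotheses, the
Multiplicative Ergodic Theorem (MET) assigns to each solution a Lyapunov exponent
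$\lim_{t \to \infty} t^{-1} \log \|v(t)\|$. A parabolic equation can be solved in many
function spaces with inequivalent norms, and each space comes with its own application
of the MET. Blumenthal and Punshon-Smith \cite{BPS} showed that the outcomes agree.

\begin{theorem*}[\cite{BPS}]
Suppose that the solution operators are compact, and obey a logarithmic moment bound,
both on a Banach space $B$ and on a densely embedded Banach space $V$. Then $B$ and $V$
yield the same Lyapunov spectrum, and almost surely every solution in $V$ has the same
exponent in the two norms.
\end{theorem*}

Their proof compares the growth of finite-dimensional volumes in $B$ and in $V$. The
proof in this note follows a single trajectory.

\subsubsection*{The idea of the proof}

For motivation, take the advection diffusion equation
$\partial_t f + u \cdot \nabla f = \kappa \Delta f$ on a torus, with $u$ divergence free
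and $\kappa > 0$. The familiar energy identity (see, e.g., \cite{MD}) reads
\[
\frac{\dee}{\dee t} \log \|f\|_{L^2} = - \kappa\, \frac{\|\nabla f\|_{L^2}^2}{\|f\|_{L^2}^2} \, .
\]
If the $H^1$ exponent of $f$ exceeded its $L^2$ exponent, the quotient on the right
would tend to infinity, and $f$ would decay superexponentially.

An abstract cocycle has no energy identity, but compactness is an adequate substitute.
If a compact operator on $V$ sends a unit vector to a vector whose $V$-norm is far
larger than its $B$-norm, then the image is small in $V$. A trajectory with different
exponents in $V$ and $B$ is in this situation at \emph{every} late time, so it is
strongly contracted at every step. The strength of the contraction depends on the
operator, and Birkhoff's theorem averages out this dependence. The $V$-exponent is then
$-\infty$, which leaves no room for a smaller $B$-exponent.

\subsubsection*{Plan for the paper}

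Section \ref{sec:results} fixes the setting, states the result as
Theorem \ref{thm:main}, and discusses earlier work. The whole proof is in
Section \ref{sec:proof}. Section \ref{sec:applications} records two quick consequences.

\section{Abstract setting and statement of results}\label{sec:results}

\subsection{Background on the Multiplicative Ergodic Theorem}

Throughout, $T$ is a measure-preserving transformation of a probability space
$(X, \mathscr F, m)$. It is not assumed to be invertible or ergodic. We write
$\mathscr I$ for the $\sigma$-algebra of $T$-invariant sets, and we set
$\log 0 = -\infty$. Birkhoff's theorem \cite[Section 1.6]{Walters} says that for
$g \in L^1(m)$,
\begin{equation}\label{eq:birkhoff}
\lim_{n \to \infty} \frac1n \sum_{j=0}^{n-1} g(T^j x) = \E(g \mid \mathscr I)(x)
\quad \text{for $m$-a.e. } x \, .
\end{equation}

\begin{definition}\label{def:cocycle}
Let $W$ be a separable Banach space. A map $x \mapsto A_x$ from $X$ to the bounded
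operators on $W$ is a \emph{compact cocycle on $W$} if
\begin{itemize}
\item[(1)] $x \mapsto A_x w$ is measurable for each $w \in W$;
\item[(2)] $A_x : W \to W$ is compact for each $x \in X$; and
\item[(3)] $\int \log^+ \|A_x\|_W \, \dee m(x) < \infty$.
\end{itemize}
Its iterates are $A^n_x = A_{T^{n-1} x} \cdots A_{T x} A_x$.
\end{definition}

The objects to be compared are defined by the MET. We quote the part that we need of
the version adopted in \cite[Section 2.1]{BPS}; see \cite{LL, GTQ15, Blumenthal} for
proofs of the MET in Banach spaces.

\begin{theorem}[MET]\label{thm:MET}
Let $A$ be a compact cocycle on a Banach space $W$ with separable dual. For $m$-a.e.
$x$ the following hold.
\begin{itemize}
\item[(i)] For every $w \in W$, the limit
$\lambda^W(x, w) = \lim_{n} \frac1n \log \|A^n_x w\|_W$ exists in $[-\infty, \infty)$.
\item[(ii)] The finite values of $\lambda^W(x, \cdot)$ form a decreasing sequence
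$\lambda_1^W(x) > \lambda_2^W(x) > \cdots$ of some length
$r^W(x) \in \{0, 1, 2, \dots, \infty\}$. If this length is finite, put
$\lambda^W_{r^W(x) + 1}(x) = -\infty$.
\item[(iii)] For each integer $1 \leq i \leq r^W(x) + 1$, the set
\[
F_i^W(x) = \{ w \in W : \lambda^W(x, w) \leq \lambda_i^W(x) \}
\]
is a closed subspace of finite codimension in $W$.
\end{itemize}
\end{theorem}

Thus, for $i \leq r^W(x)$, the vectors with exponent $\lambda_i^W(x)$ are exactly those
of $F_i^W(x) \setminus F_{i+1}^W(x)$. The \emph{multiplicity} of this exponent is
$d_i^W(x) = \dim \big( F_i^W(x) / F_{i+1}^W(x) \big)$.

\subsection{Statement of the main result}

The hypotheses below are those of the main theorem of \cite[Section 2.2]{BPS}.

\begin{atheorem}[Blumenthal and Punshon-Smith]\label{thm:main}
Let $B$ and $V$ be Banach spaces with separable duals, such that $V$ is a dense subspace
of $B$ and $\|\cdot\|_B \leq \|\cdot\|_V$ on $V$. Let $A$ be a compact cocycle on $B$
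such that each $A_x$ maps $V$ into $V$ and $x \mapsto A_x|_V$ is a compact cocycle on
$V$. Then for $m$-a.e. $x \in X$:
\begin{itemize}
\item[(a)] $\lambda^V(x, v) = \lambda^B(x, v)$ for all $v \in V$;
\item[(b)] $r^V(x) = r^B(x)$, and for each integer $i \geq 1$ not exceeding this common value,
\[
\lambda_i^V(x) = \lambda_i^B(x) \, , \qquad
F_i^V(x) = F_i^B(x) \cap V \, , \qquad
d_i^V(x) = d_i^B(x) \, .
\]
\end{itemize}
\end{atheorem}

\subsection{Comments on existing results}

The proof in \cite{BPS} shows that partial sums of the exponents agree in $B$ and $V$,
and then recovers the individual exponents by induction. It uses determinants in Banach
spaces, measurable complements to the slow spaces, two quotient cocycles, and
subexponential bounds on angles.

The shortest earlier argument that we know is that of Gonz\'alez-Tokman and Quas
\cite[Appendix A, Theorem 37]{GTQ21}. It treats an invertible ergodic base, and works
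with the finite-dimensional equivariant spaces supplied by the semi-invertible Oseledets
theorem. It also covers quasi-compact cocycles, which are not considered here. Before
that, Froyland and Stancevic \cite[Theorem 3.3]{FS} had compared exponents in $L^1$ and
in a stronger norm, for transfer operator cocycles admitting an Oseledets splitting.
Related transfer results are \cite{MNO}, for delay equations, and \cite{Kryspin}, for
Oseledets decompositions on embedded subspaces.

Volume growth and Oseledets splittings are both avoided below. The comparison of the two
norms, Proposition \ref{prop:main}, does not use the MET at all. The MET enters only
afterwards, through properties (i)--(iii), which are needed to state the theorem.

The ingredients are classical. Lemma \ref{lem:compact}(a) is a variant of Ehrling's
lemma \cite{Ehrling}, with the usual proof by contradiction. Averaging the contraction
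coefficient of a two-norm inequality along orbits is standard in the theory of random
Lasota--Yorke inequalities \cite{Buzzi}, \cite[Appendix C]{GTQ14}, where such an
inequality is used to establish quasi-compactness. We go in the other direction, and
extract the inequality from compactness. The use of density to transfer the spectrum is
elementary and has counterparts in \cite{GTQ21, BPS}. What appears to be new is
Proposition \ref{prop:main}, and the observation that it implies Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In Sections \ref{subsec:prelim} and \ref{subsec:mainProp} we assume only that $V$ is a
separable Banach space, that $A$ is a compact cocycle on $V$, and that $\|\cdot\|_B$ is
a norm on $V$ with $\|\cdot\|_B \leq \|\cdot\|_V$.

\subsection{Preliminaries}\label{subsec:prelim}

For an integer $k \geq 1$, let
\[
\Cc_k = \{ w \in V : \|w\|_V > k \|w\|_B \} \, , \qquad
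\rho_k(x) = \sup \{ \|A_x v\|_V : \|v\|_V < 1, \ A_x v \in \Cc_k \} \, ,
\]
with $\sup \emptyset = 0$. The sets $\Cc_k$ are open cones in $V$, and they decrease
with $k$. Hence $\|A_x\|_V \geq \rho_1(x) \geq \rho_2(x) \geq \cdots$, and by scaling,
\begin{equation}\label{eq:contraction}
\|A_x v\|_V \leq \rho_k(x) \|v\|_V \quad \text{whenever } A_x v \in \Cc_k \, .
\end{equation}

\begin{lemma}\label{lem:compact}
{\rm (a)} For every $x$, $\rho_k(x) \to 0$ as $k \to \infty$. \
{\rm (b)} Each $\rho_k$ is measurable.
\end{lemma}

\begin{proof}
(a) Otherwise there are $\epsilon > 0$ and vectors $w_k \in \Cc_k$, all in the image
under $A_x$ of the unit ball of $V$, with $\|w_k\|_V > \epsilon$. They satisfy
$\|w_k\|_B \leq \|A_x\|_V / k$. Since $A_x$ is compact, a subsequence converges in $V$
to some $w$. Then $\|w\|_V \geq \epsilon$ and $\|w\|_B = 0$, which is impossible.

(b) Fix a countable dense subset $D$ of the open unit ball of $V$. The supremum defining
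$\rho_k(x)$ is that of a continuous function over an open set. So
$\rho_k(x) = \sup_{v \in D} \|A_x v\|_V \mathbf 1_{\Cc_k}(A_x v)$, a countable supremum
of measurable functions of $x$.
\end{proof}

\subsection{Main Proposition}\label{subsec:mainProp}

\begin{proposition}\label{prop:main}
For $m$-a.e. $x$ the following holds. If $v \in V$ is such that the vectors
$v_n = A^n_x v$ are nonzero and $\|v_n\|_V / \|v_n\|_B \to \infty$, then
$\frac1n \log \|v_n\|_V \to -\infty$.
\end{proposition}

\begin{proof}
Put $g_k = \log \max\{\rho_k, 1/k\}$. By Lemma \ref{lem:compact}, the $g_k$ are
measurable and decrease to $-\infty$ at every point. They are integrable, because
$-\log k \leq g_k(x) \leq \log^+ \|A_x\|_V$. Monotone convergence for conditional
expectations, applied to $g_1 - g_k \uparrow \infty$, gives
\begin{equation}\label{eq:minusInfinity}
\lim_{k \to \infty} \E(g_k \mid \mathscr I)(x) = -\infty \quad \text{for $m$-a.e. } x \, .
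\end{equation}
Fix an $x$ at which \eqref{eq:minusInfinity} holds and \eqref{eq:birkhoff} holds for
every $g_k$. These are countably many conditions of full measure, and none involves $v$.

Let $v$ be as in the statement, and fix $k$. There is an $N$ such that
$v_{j+1} = A_{T^j x} v_j$ lies in $\Cc_k$ for all $j \geq N$. For these $j$,
\eqref{eq:contraction} gives $\|v_{j+1}\|_V \leq e^{g_k(T^j x)} \|v_j\|_V$. Therefore
\[
\limsup_{n \to \infty} \frac1n \log \|v_n\|_V
\leq \lim_{n \to \infty} \frac1n \bigg( \log \|v_N\|_V + \sum_{j = N}^{n-1} g_k(T^j x) \bigg)
= \E(g_k \mid \mathscr I)(x) \, .
\]
Now let $k \to \infty$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}\label{subsec:completing}

Fix an $x$ at which Proposition \ref{prop:main} holds, and at which
Theorem \ref{thm:MET} holds for both $B$ and $V$. We drop $x$ from the notation.

\begin{proof}[Proof of (a)]
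Let $v \in V$ and $v_n = A^n_x v$. Since $\|\cdot\|_B \leq \|\cdot\|_V$, we have
$\lambda^B(v) \leq \lambda^V(v)$. Suppose that the inequality is strict. Then
$\lambda^V(v) > -\infty$, so no $v_n$ vanishes, and $\|v_n\|_V / \|v_n\|_B \to \infty$.
Proposition \ref{prop:main} gives $\lambda^V(v) = -\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of (b)]
Let $i$ be an integer with $1 \leq i \leq r^B$. The image of $V$ in the
finite-dimensional normed space $B / F_{i+1}^B$ is a dense subspace, so it is the whole
space. Thus every $w \in F_i^B$ differs from some $v \in V$ by an element of
$F_{i+1}^B \subset F_i^B$. In other words,
\begin{equation}\label{eq:onto}
F_i^B = (F_i^B \cap V) + F_{i+1}^B \, .
\end{equation}
As $F_i^B \neq F_{i+1}^B$, some $v \in V$ lies in $F_i^B \setminus F_{i+1}^B$, and so has
$\lambda^B(v) = \lambda_i^B$.

Every finite value of $\lambda^B(\cdot)$ is therefore attained on $V$. By (a), the
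functions $\lambda^V(\cdot)$ on $V$ and $\lambda^B(\cdot)$ on $B$ have the same set of
finite values. Hence $r^V = r^B =: r$, and $\lambda_i^V = \lambda_i^B$ for each integer
$1 \leq i \leq r + 1$. For these $i$, using (a) once more,
\[
F_i^V = \{ v \in V : \lambda^B(v) \leq \lambda_i^B \} = F_i^B \cap V \, .
\]
Finally, for $i \leq r$ the natural map $F_i^V \to F_i^B / F_{i+1}^B$ has kernel
$F_{i+1}^V$ and is onto by \eqref{eq:onto}. So $d_i^V = d_i^B$.
\end{proof}

\section{Applications}\label{sec:applications}

The results of \cite{BPS} on regularity functions, passive scalars and the linearized
Navier--Stokes equations rely on Theorem \ref{thm:main} only through its statement, and
we do not revisit them. We give the formulation for scales of spaces, and one extension
that the proof above yields at no cost.

\subsection{Scales of spaces}

\begin{acorollary}\label{cor:scale}
Let $(B_\alpha)_{\alpha \in [a,b]}$ be Banach spaces with separable duals, with $B_\beta$
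continuously and densely embedded in $B_\alpha$ whenever $\alpha < \beta$. Fix
$\beta \in [a,b]$, and let $A$ be a compact cocycle on $B_a$ that restricts to a compact
cocycle on $B_\beta$. Then for $m$-a.e. $x$ and all $v \in B_\beta$, the limit
$\lim_n \frac1n \log \|A^n_x v\|_{B_\alpha}$ exists for every $\alpha \in [a, \beta]$ and
is independent of $\alpha$.
\end{acorollary}

\begin{proof}
After rescaling a norm, Theorem \ref{thm:main}(a) applies with $B = B_a$ and
$V = B_\beta$. Up to constant factors, each intermediate norm lies between these two.
\end{proof}

\begin{remark}[Continuous time]
Suppose that $T = \tau^1$ and $A_x = S^1_x$, where $S^t_x$ is a linear cocycle over a
measure-preserving semiflow $\tau^t$. As in \cite[Section 4.2]{BPS}, assume for $W = B_a$
and $W = B_\beta$ that $\|S^t_x\|_W$ and $\|S^{1-t}_{\tau^t x}\|_W$ are at most
$e^{\varphi(x)}$ for all $t \in [0,1]$, where $\varphi \in L^1(m)$. For $t \in [n, n+1]$,
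\[
e^{-\varphi(T^n x)} \|A^{n+1}_x v\|_W \leq \|S^t_x v\|_W \leq e^{\varphi(T^n x)} \|A^n_x v\|_W \, ,
\]
and $\varphi(T^n x)/n \to 0$ almost everywhere by \eqref{eq:birkhoff}. The limits in
Corollary \ref{cor:scale} may then be taken along real times.
\end{remark}

\subsection{Arbitrary weaker norms}

Proposition \ref{prop:main} does not require the operators to be compact, or even
bounded, in the weak norm. This gives the following.

\begin{acorollary}\label{cor:weak}
Let $A$ be a compact cocycle on a Banach space $V$ with separable dual, and let $|\cdot|$
be any continuous norm on $V$. Then for $m$-a.e. $x$ and all $v \in V$,
\[
\limsup_{n \to \infty} \frac1n \log |A^n_x v| = \lambda^V(x, v) \, .
\]
\end{acorollary}

\begin{proof}
Rescale so that $|\cdot| \leq \|\cdot\|_V$. The left side is then at most the right. If
it were smaller, we would have $\lambda^V(x, v) > -\infty$ and
$\|A^n_x v\|_V / |A^n_x v| \to \infty$, contrary to Proposition \ref{prop:main} applied
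with $\|\cdot\|_B = |\cdot|$.
\end{proof}

Compactness in the strong norm, on the other hand, cannot be omitted from
Theorem \ref{thm:main}(a).

\begin{example}
Let $X$ be a point, let $B = \ell^2(\Z_{\geq 0})$ with standard basis $(e_j)$, and let
$V$ be the subspace of sequences $c$ with
$\|c\|_V^2 = \sum_j (j!)^2 |c_j|^2 < \infty$. The weighted shift
$A e_j = e_{j+1}/(j+1)$ is compact on $B$, with $\|A^n\|_B = 1/n!$, and it is an isometry
of $V$. Every nonzero vector of $V$ has exponent $0$ in $V$ and exponent $-\infty$ in $B$.
\end{example}

\end{document}
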